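\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
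\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The phase transition for outliers in the Single Ring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $A+P$, where $A$ is a real or complex isotropic random matrix of size $n$ and $P$ has bounded rank. Benaych-Georges and Rochet found the fluctuations of the outliers when $A$ is complex and the eigenvalues of $P$ stay at a fixed distance from the ring. We describe the spectrum at every scale outside the ring and at its outer edge, in both the real and the complex case. The fluctuations created by a Jordan block of size $p$ persist as long as its distance to the ring is much larger than $n^{-1/(2p+1)}$. This threshold is sharp, and in the critical window the limit is the zero set of a determinant of Gaussian analytic functions. At a point $\omega$ of the outer circle, the eigenvalues converge on the scale $n^{-1/2}$ to a universal point process. It is built from a linear stochastic equation and depends on $P$ only through the singular values of $n^{1/4}(\omega-P)$. In particular, the critical kernels found by Liu and Zhang for Ginibre matrices are universal among complex isotropic matrices.
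\end{abstract}

\maketitle

\section{Introduction}

A perturbation of bounded rank can pull a few eigenvalues, the \emph{outliers}, out of the spectrum of a large random matrix. For the classical Hermitian models, the two sides of this transition and the critical window between them are known \cite{BBP,BV}. For non-Hermitian matrices with i.i.d.\ entries, the outliers were located by Tao \cite{Tao}, and their fluctuations were studied in \cite{BC,Ra}.

This text concerns \emph{isotropic} matrices $A=UTV$, where $T$ is diagonal and $U,V$ are independent Haar unitary or orthogonal matrices. By the Single Ring Theorem \cite{GKZ,RV}, their eigenvalues fill an annulus, and none stays away from it \cite{GZ}. We normalize the outer radius to $1$. In the unitary case, Benaych-Georges and Rochet \cite[Theorem 2.10]{BR} considered a fixed perturbation $P$ with an eigenvalue $\theta$, $|\theta|>1$. They proved that each Jordan block of size $p$ for $\theta$ creates $p$ outliers at distance $n^{-1/(2p)}$ from $\theta$, and they identified the joint limit law. Their proof does not cover the orthogonal case \cite[Remark 2.4]{BR}. Later work treats elliptic matrices \cite{BCR}, other invariant models \cite{BP}, and the location of outliers for perturbations of full rank \cite{HYZ}.

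The rigorous results in these papers keep the spikes at a macroscopic distance from the bulk. For spikes on the circle, the results we know of are for Gaussian matrices. Liu and Zhang \cite{LZ} computed the edge correlations of complex and quaternion Ginibre matrices with such a spike, and found a new family of kernels; see also \cite{Wu} for rank one. The emergence of an outlier has also been studied for rank one deformations of Hermitian matrices, where the critical scale is $n^{-1/3}$ \cite{DE,FKP}, and of unitary matrices, where zeros of Gaussian analytic functions appear \cite{DR,Fa}.

In this paper we describe the whole transition for real and complex isotropic matrices.
\begin{itemize}
\item At every distance $\gg n^{-1/2}$ from the ring, the eigenvalues of $A+P$ are governed by one Gaussian power series, which does not depend on $T$ or $P$ (Theorem \ref{t1}).
\item The fluctuations of \cite{BR} for blocks of size $p$ hold whenever $|\theta|-1\gg n^{-1/(2p+1)}$. This threshold is sharp, and we find the limit in the critical window (Theorem \ref{t2}).
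\item At distance $O(n^{-1/2})$ from the outer circle, we find the limit of the eigenvalue process for arbitrary perturbations of bounded rank (Theorem \ref{t3}).
\end{itemize}
No bound on the norm of $P$ and no regularity of the singular values of $A$ are needed. We do keep the rank of $P$ and the norm of $A$ bounded, and we do not discuss the inner edge.

The Weingarten calculus of \cite{BR} is replaced by a block Hessenberg reduction and martingale estimates. Hessenberg models were used for Haar matrices by Killip and Nenciu \cite{KN}, and for the characteristic polynomial of Ginibre matrices by Krishnapur and Vir\'ag \cite{KV}. That a spike should become an initial condition for a limiting equation is the idea of Bloemendal and Vir\'ag \cite{BV}. The random entire functions below are in the spirit of the stochastic Airy function \cite{LP}.

\section{Results}

\subsection{Setup and assumptions}

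Let $\FF$ be $\R$ or $\C$. Let $A=UTV$, where $U,V$ are independent and Haar-distributed on the orthogonal or unitary group of $\FF^n$, and $T$ is a deterministic nonnegative diagonal matrix. The dependence on $n$ is implicit. We fix a constant $M$ and assume the following.

\smallskip
\noindent -- \textbf{Hypothesis 1}: $\frac1n\Tr T^2=1$.

\noindent -- \textbf{Hypothesis 2}: $\|T\|_{\op}\le M$.

\noindent -- \textbf{Hypothesis 3}: $\kappa:=\frac1n\Tr (T^2-I)^2\ge 1/M$.
\smallskip

\noindent We set $N:=n/\kappa$, so that $N\asymp n$.

\begin{rem}
Hypothesis 1 is a normalization. Hypothesis 3 only says that $A$ is not asymptotically unitary. It follows from the third hypothesis of \cite{BR}, which prevents the singular values from concentrating at a point. A random $T$ independent of $U,V$ is handled by conditioning.
\end{rem}

Let $P$ be a deterministic matrix over $\FF$ with bounded rank. As the law of $A$ is invariant under conjugation, we may assume that $P=P_0\oplus0$, where $P_0$ is $r\times r$ and $r$ is fixed. The matrix $P_0$ may depend on $n$ in any way. Write $A$ in blocks, with $A_{11}$ of size $r\times r$, and set
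$$\Sigma(z):=A_{11}+A_{12}(z-A_{22})^{-1}A_{21}.$$
Then
\begin{equation}\label{schur}
\det(z-A-P)=\det(z-A_{22})\,\det\big(z-P_0-\Sigma(z)\big).
\end{equation}

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm and $D(z,\rho)$ is a closed disc. The constants $c,C>0$ depend only on $M$, $r$ and other quantities declared fixed. Eigenvalues and zeros are counted with multiplicity, and point processes carry the vague topology. A \emph{standard Gaussian} matrix has i.i.d.\ centered entries of variance $1$, real or circular complex.

\subsection{Main results}

Given independent $r\times r$ standard Gaussian matrices $Z_0,Z_1,\ldots$ over $\FF$, let
$$G(z):=\sum_{l\ge0}Z_lz^{-l},\qquad |z|>1.$$

\begin{theo}[Away from the edge]\label{t1}
For each $n$, one can couple $A$ and $G$ so that the following holds. Let $(z_n)$ be any sequence such that $\delta:=\min(1,|z_n|-1)$ satisfies $\sqrt n\,\delta\to\infty$. Then, with probability tending to one, $A_{22}$ has no eigenvalue in $D(z_n,\delta/2)$, and
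$$\sqrt\delta\sup_{z\in D(z_n,\delta/2)}\big\|\sqrt n\,\Sigma(z)-G(z)\big\|\longrightarrow0\quad\text{in probability.}$$
\end{theo}

The typical size of $G(z_n)$ is $\delta^{-1/2}$, so the error is negligible compared with $G$.

We now turn to a given spike $\theta=\theta_n$. Suppose that
\begin{equation}\label{jordan}
P_0=Q_n\big((\theta+\mathbf N)\oplus P'\big)Q_n^{-1},\qquad Q_n\to Q\in \mathrm{GL}_r(\C),\qquad \|(\theta-P')^{-1}\|=O(1),
\end{equation}
where $\mathbf N$ is a fixed direct sum of upper triangular nilpotent Jordan blocks of sizes $p_1\ge\cdots\ge p_d$. For an $r\times r$ matrix $X$, let $\Gamma[X]$ be the $d\times d$ matrix whose $(a,b)$ entry is the entry of $Q^{-1}XQ$ in the last row of block $a$ and the first column of block $b$. Fix one of the block sizes $p$. Let the subscripts $+$ and $0$ denote the index sets $\{a:p_a>p\}$ and $\{a:p_a=p\}$, and set
$$\bM_p[X]:=\Gamma_{00}-\Gamma_{0+}\Gamma_{++}^{-1}\Gamma_{+0}\quad\text{with }\Gamma=\Gamma[X],\qquad \pi_p:=\sum_{a:\,p_a<p}p_a .$$
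Finally, for an $r\times r$ matrix $B$ of independent standard Brownian motions, real or complex, let
$$g(\zeta):=\int_0^\infty e^{-\zeta s}\,dB_s,\qquad \Re\zeta>0.$$

\begin{theo}[Fluctuations of the outliers]\label{t2}
Assume \eqref{jordan} and let $\delta:=\min(1,|\theta|-1)$. Below, $\lambda$ runs over the eigenvalues of $A+P$.
\begin{enumerate}
\item Suppose that $n^{1/(2p+1)}\delta\to\infty$. Let $\ep:=\big(n(1-|\theta|^{-2})\big)^{-1/2}$ and $\widehat G:=(1-|\theta|^{-2})^{1/2}G(\theta)$. Under the coupling of Theorem \ref{t1}, for every $f\in C_c(\C)$,
$$\sum_\lambda f\Big(\frac{\lambda-\theta}{\ep^{1/p}}\Big)-\pi_pf(0)-\sum_{\zeta:\ \det(\zeta^p-\bM_p[\widehat G])=0}f(\zeta)\longrightarrow0\quad\text{in probability.}$$
The matrix $\bM_p[\widehat G]$ and its inverse are tight.
\item Let $\ell:=n^{-1/(2p+1)}$ and suppose that $\theta=\omega(1+\ell\zeta_0+o(\ell))$, with fixed $|\omega|=1$ and $\zeta_0\in\C$. Then, on $\{\Re\zeta>0\}$, the points $(\lambda/\omega-1)/\ell$ converge in distribution to the zeros of
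$$(\zeta-\zeta_0)^{\pi_p}\det\begin{pmatrix}\Gamma_{++}&\Gamma_{+0}\\ \Gamma_{0+}&\Gamma_{00}-\omega^p(\zeta-\zeta_0)^p\end{pmatrix},\qquad\Gamma=\Gamma[g(\zeta)].$$
Here $B$ is real if $\FF=\R$ and $\omega=\pm1$, and complex otherwise.
\item Suppose that $\sqrt n\,\delta\to\infty$, and fix $c>0$ small enough. The probability that $D(\theta,c\delta)$ contains exactly $p_1+\cdots+p_d$ eigenvalues of $A+P$ tends to one if and only if $n^{1/(2p_1+1)}\delta\to\infty$.
\end{enumerate}
\end{theo}

\begin{rem}
The same $G$ serves for all spikes and all block sizes, so (1) gives their joint law. The entries of $G$ are independent, with
$$\E\, G_{ab}(z)\overline{G_{ab}(w)}=\frac{z\bar w}{z\bar w-1},\qquad \E\, G_{ab}(z)G_{ab}(w)=\one_{\FF=\R}\,\frac{zw}{zw-1}.$$
For $\FF=\C$ and fixed $P_0$ we recover the limit in \cite[Theorem 2.10]{BR}. For $\FF=\R$ we obtain the case left open there. Each block size has its own threshold, and the small blocks detach first.
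\end{rem}

It remains to describe the edge. Let $\omega=\omega_n$ have modulus $1$. We say that $\omega$ is of \emph{real type} if $\FF=\R$ and $\omega=\pm1$. It is of \emph{complex type} if $\FF=\C$ or $\sqrt n\,|\Im\omega|\to\infty$. For $\tau\in[0,\infty]^r$, set
$$D:=\diag\big(\tau_a/\sqrt{1+\tau_a^2}\big),\qquad L:=\diag\big(1/\sqrt{1+\tau_a^2}\big),$$
so that $D^2+L^2=I$. Let $\cW$ be an $r\times r$ matrix of independent standard white noises on $\{0<u<s\}$, independent of $B$. Both $B$ and $\cW$ are real or complex according to the type. Consider the $r\times r$ matrix equation
\begin{equation}\label{sde}
Y_t(\zeta)=D+\int_0^t\Big(\zeta+\frac{rs}2\Big)Y_s(\zeta)\,ds+LB_t+\int_0^t\!\!\int_0^sY_u(\zeta)\,\cW(du,ds),
\end{equation}
where the last term is an It\^o integral in $s$. Picard iteration gives a unique solution in $L^2$, and it has a version which is entire in $\zeta$.

\begin{theo}[At the edge]\label{t3}
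As $t\to\infty$, the zeros of $\det Y_t$ converge in distribution to a point process $\Xi_\tau$ on $\C$, whose law depends only on $\tau$ and on the type. If $\omega$ is of real or complex type and the singular values of
$$(n\kappa)^{1/4}(\omega-P_0)$$
converge to $\tau\in[0,\infty]^r$, then the points $\sqrt N(\lambda/\omega-1)$, where $\lambda$ runs over the eigenvalues of $A+P$, converge in distribution to $\Xi_\tau$.
\end{theo}

By compactness, every sequence of perturbations satisfies the assumption along a subsequence. The processes $\Xi_\tau$ are therefore all the possible limits at such points.

For an integer $m\ge0$, let $\mathrm{IE}_m(z):=\frac1{m!\sqrt{2\pi}}\int_0^\infty v^me^{-(v+z)^2/2}dv$. Let $\mathrm{IE}_{-1}(z):=e^{-z^2/2}/\sqrt{2\pi}$ and
$$K_m(z,w):=\sqrt{2/\pi}\;m!\;e^{(z+\bar w)^2/2}\sqrt{\mathrm{IE}_{m-1}(-z-\bar z)\,\mathrm{IE}_{m-1}(-w-\bar w)}\;\mathrm{IE}_m(z+\bar w).$$
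Liu and Zhang \cite{LZ} consider a complex Ginibre matrix and a fixed $P_0$ with $\dim\ker(\omega-P_0)=m$. They prove that the correlation functions of the points $\sqrt n(\lambda/\omega-1)$ converge locally uniformly to $\det[K_m(\zeta_i,\zeta_j)]$.

\begin{cor}
For the complex type, if $m$ of the $\tau_a$ are $0$ and the others are $\infty$, then $\Xi_\tau$ is determinantal with kernel $K_m$. In particular, this is the limit for every $T$ when $\omega$ and $P_0$ are fixed and $\dim\ker(\omega-P_0)=m$. This includes real matrices at non-real $\omega$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t3} to a complex Ginibre matrix, conditionally on its singular values. In that case $\frac1n\Tr T^2=1+O_{\pro}(1/n)$, so normalizing has no effect on the limit, and $\kappa\to1$. Then compare with \cite{LZ}.
\end{proof}

\subsection{Examples}

\subsubsection{A simple spike}
Take $r=1$, $\FF=\C$ and $P_0=1+x$, with $x\to0$ real. If $x\gg n^{-1/3}$, there is one outlier near $1+x$, with Gaussian fluctuations of variance $\sim1/(2nx)$. If $x\sim\zeta_0n^{-1/3}$, it is replaced by the solutions of $\zeta-\zeta_0=g(\zeta)$, on the scale $n^{-1/3}$. The edge process at $1$ is $\Xi_\tau$ with $\tau=\lim(n\kappa)^{1/4}|x|$. It has kernel $K_1$ if $|x|\ll n^{-1/4}$, and the Ginibre kernel $K_0$ if $|x|\gg n^{-1/4}$. So a spike can still change the edge statistics after its outlier has detached.

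\subsubsection{Non-normal perturbations}
If $P_0$ is a Jordan block of size $p$ with eigenvalue $1+x$, the smallest singular value of $1-P_0$ is $\sim|x|^p$. The outliers detach at $x\asymp n^{-1/(2p+1)}$, while the crossover at the edge occurs at $|x|\asymp n^{-1/(4p)}$. If $P_0=\left(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\right)$ with $s\gg n^{1/4}$, then $\tau=(0,\infty)$ for every $\omega$. The kernel $K_1$ then appears at every point of complex type, although $P$ is nilpotent.

\subsection{Preliminaries to the proofs}\label{prelim}

Two standard facts are used without comment. By Cauchy's formula, a bound on $\sup_z\E\|F(z)\|^2$ over a disc, for $F$ analytic, gives a bound on $\E\sup_z\|F(z)\|^2$ over the disc of half the radius. By Hurwitz's theorem, the zero set of an analytic function on a connected domain depends continuously on the function, at every function that is not identically zero.

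Let $J:=\lfloor n^{9/10}\rfloor$, and let $q_1$ be the $n\times r$ matrix of the first $r$ coordinate vectors. Given $\bq_j:=(q_1,\ldots,q_j)$, with range $\K_j$, define $q_{j+1}$, $H_j$ and $h_j$ by
$$Aq_j=\bq_jH_j+q_{j+1}h_j,\qquad H_j:=\bq_j^*Aq_j,\qquad j\le J,$$
where $q_{j+1}h_j$ is the polar decomposition of the part of $Aq_j$ orthogonal to $\K_j$. Thus $h_j$ is a nonnegative $r\times r$ matrix, and $H_j$ is a column of $r\times r$ blocks $H_{1j},\ldots,H_{jj}$. In this basis $A$ is block Hessenberg, and $P$ only affects the top left block. Put $\Lambda_j:=I_r\oplus\sqrt\kappa\,I_{(j-1)r}$.

\begin{lem}\label{noise}
There are a filtration $(\F_j)$ and an event $\Omega$, with $\pro(\Omega)\to1$, with the following property. After a modification outside $\Omega$, the pairs $(H_j,h_j)$ are adapted, and conditionally on $\F_{j-1}$ the statements below hold. They are uniform in $j\le J$, the exponent $\alpha\ge1$ is any fixed number, and $x$ is any $\F_{j-1}$-measurable row vector.
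\begin{enumerate}
\item[(a)] $(H_j,h_j)$ and $(-H_j,h_j)$ have the same law, and $\|xH_j\|_{L^\alpha}\le Cn^{-1/2}\|x\|$. Here $x$ may have entries in a Hilbert space.
\item[(b)] $\|h_j-I\|_{\op}\le1/2$, and there is an $\F_{j-1}$-measurable scalar $a_j$ with
$$1-a_j=(1+o(1))\frac{r(j-1)}{2N},\qquad\|h_j-a_j\|_{L^\alpha}\le\frac C{\sqrt n},\qquad\|\E h_j-a_j\|\le\frac Cn.$$
\item[(c)] There is an $\F_j$-measurable standard Gaussian matrix $\xi_j\in\FF^{jr\times r}$, independent of $\F_{j-1}$, with $\|x(\sqrt nH_j-\Lambda_j\xi_j)\|_{L^2}=o(1)\|x\|$.
\end{enumerate}
\end{lem}

From now on $H_j,h_j$ are the modified variables, and $\xi_{ij}$ denotes the $i$-th block of $\xi_j$. Let $A_{(k,j]}$ be the compression of $A$ to $\K_j\ominus\K_k$, with $\K_0:=\{0\}$ and $\K_\infty:=\FF^n$. Let $B_{k,j}$ be the restriction of $\bq_k^*A$ to that space, and set
$$\Psi_{k,j}(z):=B_{k,j}(z-A_{(k,j]})^{-1}q_{k+1}\in\C^{kr\times r},\qquad\Psi_{k,k}:=0.$$

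\begin{propo}\label{tail}
There is a constant $K_0$ with the following property. Let $1\le k\le n^{2/3}$, $z_0\in\C$ and
$$\frac{K_0}{\sqrt n}\le\delta\le\min\Big(1,\ |z_0|-1+\frac{rk}{3N}\Big),\qquad \cD:=D(z_0,\delta/4).$$
Then there is an event $\cO\subset\Omega$, with $\pro(\cO^c)\le C/(n\delta^2)+o(1)$, such that:
\begin{enumerate}
\item on $\cO$, the matrices $A_{(k,j]}$, for $k<j\le J$ and for $j=\infty$, have no eigenvalue in $\cD$;
\item for $z\in\cD$, $k\le j\le J$ and any $\F_k$-measurable row vector $x$,
$$\E\big[\one_\cO\|x(\Psi_{k,\infty}-\Psi_{k,j})(z)\|^2\big]\le\frac C{n\delta}\,e^{-c\delta(j-k)}\,\E\|x\|^2;$$
\item if $k=1$, $j\le\sqrt n$, $z\in\cD$ and $|z|\ge1$, then
$$\E\Big[\one_\cO\Big\|\Psi_{1,j}(z)-\sum_{l=1}^{j-1}z^{-l}H_{1,l+1}\Big\|^2\Big]\le Cj^2n^{-3/2}.$$
\end{enumerate}
\end{propo}

Both statements are proved in Section \ref{tec}.

\subsection{Sketch of the proofs}

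By Lemma \ref{noise}, the Hessenberg matrix has nearly Gaussian entries and a slowly decreasing subdiagonal. Removing its first $k$ blocks therefore shrinks the outer radius by about $rk/(2N)$. Proposition \ref{tail} says that at distance $\delta$ from this smaller ring, only the next $O(1/\delta)$ blocks matter.

If $\delta\gg n^{-1/2}$, we take $k=1$. Only the first block row then contributes, and it produces $G$. Theorem \ref{t2} follows by perturbation theory in dimension $r$. At the edge, we take $k=K\sqrt N$ with $K$ large. The eigenvector recursion through the first $O(\sqrt N)$ blocks converges to \eqref{sde}, and Proposition \ref{tail} controls the rest.

\section{Away from the edge: proof of Theorem \ref{t1}}

Set $Z_l:=\xi_{1,l+1}$ for $l<J$, and complete the sequence with independent matrices. On $\Omega$ we have $A_{22}=A_{(1,\infty]}$ and
$$\Sigma(z)=H_1+\Psi_{1,\infty}(z)h_1.$$
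By Lemma \ref{noise}, $\sqrt nH_1-Z_0\to0$ and $h_1\to I$ in probability.

Apply Proposition \ref{tail} with $k=1$ and with $\delta/2$ in place of $\delta$, at a bounded number of centers in $D(z_n,\delta/2)$. We choose the centers so that the discs of half the radius cover $D(z_n,\delta/2)$. The corresponding events have probability tending to one, which proves the first claim.

Fix $R\ge1$ and let $j:=\lceil R/\delta\rceil$, so that $j=o(\sqrt n)$. For $z$ in one of the discs $\cD$, write $\sqrt n\,\Psi_{1,\infty}(z)-(G(z)-Z_0)$ as
$$\sqrt n(\Psi_{1,\infty}-\Psi_{1,j})+\sqrt n\Big(\Psi_{1,j}-\sum_{l=1}^{j-1}\frac{H_{1,l+1}}{z^l}\Big)+\sum_{l=1}^{j-1}\frac{\sqrt nH_{1,l+1}-Z_l}{z^l}-\sum_{l\ge j}\frac{Z_l}{z^l}.$$
We bound the second moments on $\cO$. For the first and last terms they are at most $Ce^{-cR}/\delta$. For the second term we get $Cj^2/\sqrt n=o(1/\delta)$. The third term is a sum of martingale differences, so Lemma \ref{noise}(c) gives $o(j)=o(1/\delta)$. Let $n\to\infty$ and then $R\to\infty$. Since $\sqrt\delta\,G$ is tight, uniformly on the disc, the theorem follows.\qed

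\section{Fluctuations of the outliers: proof of Theorem \ref{t2}}

By \eqref{schur} and Theorem \ref{t1}, in the regions under consideration the eigenvalues are the zeros of $\det(z-P_0-\Sigma(z))$, with probability tending to one. There $\Sigma\to0$ uniformly in probability.

We use Lidskii's reduction (see \cite{MBO}). Put $w:=z-\theta$ and consider the matrix
$$\big((w-\mathbf N)\oplus(z-P')\big)-Q_n^{-1}\Sigma(z)Q_n.$$
Delete the last row and the first column of each Jordan block. When $w$ and $\Sigma$ are small, what remains has a bounded inverse. The two off-diagonal blocks are $O(|w|+\|\Sigma\|)$, and the Schur complement equals $\diag(w^{p_a})$ when $\Sigma=0$. Hence, for $|w|\le c$, the eigenvalues are the zeros of
\begin{equation}\label{lidskii}
\det\Big(\diag(w^{p_a})_{a\le d}-\Gamma[\Sigma(z)]+O\big(\|\Sigma(z)\|\,(|w|+\|\Sigma(z)\|+o(1))\big)\Big).
\end{equation}

The map $X\mapsto\Gamma[X]$ is onto $\C^{d\times d}$. So every principal minor of $\Gamma[X]$ is a nonzero polynomial in $X$. Such a polynomial is almost surely nonzero when the entries of $X$ are i.i.d.\ Gaussian with positive variance, even if they are supported on a line.

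\smallskip
\emph{Proof of (1).} We have $\ep\asymp(n\delta)^{-1/2}$, so the assumption means that $\ep^{1/p}=o(\delta)$. Take $w=\ep^{1/p}\zeta$ with $\zeta$ bounded. By Theorem \ref{t1} and Cauchy's estimate for $G'$, we have $\Sigma(z)=\ep(\widehat G+o_{\pro}(1))$ uniformly in $\zeta$. In \eqref{lidskii}, divide row $a$ by $\ep$ if $p_a\ge p$, and by $\ep^{p_a/p}$ otherwise. The result is
$$\pm\,\zeta^{\pi_p}\det\big(\Gamma[\widehat G]_{++}\big)\det\big(\zeta^p-\bM_p[\widehat G]\big)+o_{\pro}(1).$$
Every limit point of $\widehat G$ has i.i.d.\ Gaussian entries of variance $1$. So $\Gamma[\widehat G]_{++}$, $\bM_p[\widehat G]$ and their inverses are tight, and (1) follows.

\smallskip
\emph{Proof of (2).} Computing covariances gives, for any $\ell\to0$,
\begin{equation}\label{gaf}
\sqrt\ell\,G(\omega(1+\ell\zeta))\longrightarrow g(\zeta)
\end{equation}
in distribution, locally uniformly on $\{\Re\zeta>0\}$. For $\ell=n^{-1/(2p+1)}$ we have $(n\ell)^{-1/2}=\ell^p$. Thus Theorem \ref{t1}, applied to finitely many discs, gives $\ell^{-p}\Sigma(\omega(1+\ell\zeta))\to g(\zeta)$. Also $w/\ell\to\omega(\zeta-\zeta_0)$. Divide row $a$ of \eqref{lidskii} by $\ell^{\min(p,p_a)}$. The limit is the stated function, up to a nonzero constant. At a fixed $\zeta\ne\zeta_0$ it is a nonzero polynomial in $g(\zeta)$, so almost surely it does not vanish identically.

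\smallskip
\emph{Proof of (3).} If $n\delta^{2p_1+1}\to\infty$, then $\|\Sigma\|=o_{\pro}(|w|^{p_1})$ on $|w|=c\delta$. Rouch\'e's theorem applied to \eqref{lidskii} gives the count.

Otherwise, pass to a subsequence along which $\theta/|\theta|\to\omega$ and $\sqrt{n\delta}\,\delta^{p_a}\to c_a\in[0,\infty]$, with $c_1<\infty$. Then $\delta\to0$. If $\FF=\R$, then $\bar\theta$ is an eigenvalue of $P_0$, so by \eqref{jordan} either $\theta$ is real or it stays away from the real axis. Hence \eqref{gaf} remains valid with $\theta/|\theta|$ in place of $\omega$.

Take $z=(1+\delta\zeta)\theta/|\theta|$ and $\mathcal I:=\{a:c_a<\infty\}$. After rescaling its rows, \eqref{lidskii} converges to
$$\prod_{a\notin \mathcal I}(\zeta-1)^{p_a}\cdot\det\Big(\diag\big(c_a\omega^{p_a}(\zeta-1)^{p_a}\big)-\Gamma[g(\zeta)]\Big)_{\mathcal I\times \mathcal I}.$$
Choose a real $X$ such that $\Gamma[X]_{\mathcal I\times \mathcal I}$ is invertible. The function $sX/(\zeta+1)$ belongs to the Cameron--Martin space of $g$, hence to the support of its law. For $g$ close to this function and $s$ large, the determinant has no zero in $D(1,c)$. So, with probability bounded away from zero, the disc contains only $\sum_{a\notin \mathcal I}p_a$ eigenvalues. This is too few, since $1\in\mathcal I$.\qed

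\section{At the edge: proof of Theorem \ref{t3}}

Put $z=\omega(1+\zeta/\sqrt N)$ and $\nu:=(n\kappa)^{1/4}$, so that $\nu^2/n=N^{-1/2}$. Take a singular value decomposition $\nu(I-P_0/\omega)=O_1\diag(\tau^{(n)}_a)O_2$, with $O_1,O_2$ real for the real type. Define $D_n,L_n$ from $\tau^{(n)}$ as $D,L$ were defined from $\tau$. Define $r\times r$ matrices $X_j(z)$, and $\bX_j:=(X_1,\ldots,X_j)$, by
\begin{equation}\label{rec}
X_1:=L_nO_1^*,\qquad X_{j+1}h_j:=zX_j-\bX_jH_j-\one_{j=1}X_1P_0 .
\end{equation}

On $\Omega$, for $k\le j\le J$ or $j=\infty$, we have
\begin{equation}\label{factor}
\det X_1\cdot\det(z-A_{(0,j]}-P)=\pm\det(z-A_{(k,j]})\,\det(X_{k+1}-\bX_k\Psi_{k,j})\prod_{i\le k}\det h_i .
\end{equation}
To see this, take the Schur complement of $z-A_{(k,j]}$, and replace its first block row by the combination of block rows with coefficients $\bX_k$. This row becomes $(0,\ldots,0,(X_{k+1}-\bX_k\Psi_{k,j})h_k)$. The other rows and the first $k-1$ block columns form a block triangular matrix with diagonal $-h_1,\ldots,-h_{k-1}$.

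\subsection{Convergence in finite time}

Let $Y^n_j(\zeta):=\nu\,\omega^{-j}X_{j+1}O_2^*$.

\begin{lem}\label{euler}
For each $t>0$, the function $Y^n_{\lfloor t\sqrt N\rfloor}$ converges in distribution to $Y_t$, locally uniformly in $\zeta$. The second moments of its entries converge as well, locally uniformly in $(t,\zeta)$.
\end{lem}

\begin{proof}
Let $\zeta$ and $j/\sqrt N$ stay bounded. By \eqref{rec} and Lemma \ref{noise}, $Y_1^n=D+o(1)$ in $L^2$. For $j\ge2$, write
\begin{equation}\label{disc}
Y^n_j-Y^n_{j-1}=\frac1{\sqrt N}\Big(\zeta+\frac{rj}{2\sqrt N}\Big)Y^n_{j-1}+\frac{L\,\tilde\xi_{1j}}{N^{1/4}}+\frac1{\sqrt N}\sum_{i=2}^jY^n_{i-1}\tilde\xi_{ij}+R_j,
\end{equation}
where $\tilde\xi_{1j}:=-\omega^{-j}O_1^*\xi_{1j}O_2^*$ and $\tilde\xi_{ij}:=-\omega^{i-1-j}O_2\xi_{ij}O_2^*$ for $i\ge2$.

By Lemma \ref{noise}(b), $h_j^{-1}-1-rj/(2N)$ has conditional mean $o(n^{-1/2})$ and conditional $L^\alpha$ norms $O(n^{-1/2})$. By (a), $\bX_jH_jh_j^{-1}$ is conditionally centered. Together with (c), this gives
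$$\|\E[R_j|\F_{j-1}]\|=o(n^{-1/2})\,\mathcal Y_j,\qquad\E[\|R_j\|^2|\F_{j-1}]=o(n^{-1/2})\,\mathcal Y_j^2,$$
where $\mathcal Y_j^2:=1+\|Y^n_{j-1}\|^2+N^{-1/2}\sum_{i<j}\|Y^n_i\|^2$. Orthogonality of martingale differences and Gronwall's lemma now yield
$$\E\|Y^n_j\|^2\le C,\qquad\E\|Y^n_j-Y^n_i\|^2\le C|j-i|/\sqrt N .$$
They also show that dropping the $R_j$ changes the solution by $o(1)$ in $L^2$.

Cut $[0,t]$ into intervals of length $\eta$, and group the indices $j$ according to the interval containing $j/\sqrt N$. In \eqref{disc}, freeze the coefficients at the left endpoints, and omit the terms with $i\ge2$ for which $i$ and $j$ are in the same group. By the same estimates, the resulting Euler scheme is within $C\sqrt\eta+o(1)$ of $Y^n$ in $L^2$. The corresponding scheme for \eqref{sde} is within $C\sqrt\eta$ of $Y$.

Up to $o(1)$, the two schemes are given by the same polynomial in $\zeta$ and finitely many noise variables. In the discrete scheme, these are the independent Gaussian matrices
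$$N^{-1/4}\sum_{j\in \mathcal I}\tilde\xi_{1j},\qquad N^{-1/2}\sum_{i\in \mathcal I',\,j\in \mathcal I}\tilde\xi_{ij},$$
for groups $\mathcal I'$ preceding $\mathcal I$. Their covariances converge to those of the increments of $B$ and $\cW$. This is immediate if $\FF=\C$ or if the type is real. In the remaining case the pseudo-covariances vanish in the limit, because $|\sum_{j\in \mathcal I}\omega^{-2j}|\le1/|\Im\omega|=o(\sqrt N)$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Non-degeneracy}

For real $\zeta\ge1$, let $\Theta:=(D^2+L^2/(2\zeta))^{1/2}$ and $\widehat Y_s:=e^{-\zeta s-rs^2/4}\,\Theta^{-1}Y_s(\zeta)$. We write $s_{\min}$ for the smallest singular value.

\begin{lem}\label{nondeg}
For each $\epsilon>0$ there is $\eta>0$ such that, whenever $1\le t\le\eta\zeta$,
$$\sup_{s\le t}\E\|\widehat Y_s\|^2\le C\qquad\text{and}\qquad\pro\big(s_{\min}(\widehat Y_t)\le\eta\big)\le\epsilon .$$
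In particular, for each $t\ge1$, almost surely $\det Y_t\not\equiv0$.
\end{lem}

\begin{proof}
Variation of constants gives
$$\widehat Y_t=\Theta^{-1}D+\Theta^{-1}L\int_0^te^{-\zeta s-rs^2/4}dB_s+\int_0^t\!\!\int_0^se^{-\zeta(s-u)-r(s^2-u^2)/4}\,\widehat Y_u\,\cW(du,ds).$$
The first two terms are bounded in $L^2$. The last has second moment at most $\frac{rt}{2\zeta}\sup_{u\le t}\E\|\widehat Y_u\|^2$. This proves the first bound.

It also shows that $\widehat Y_t-(D'+L'Z)\to0$ in $L^2$ as $t/\zeta\to0$. Here $Z:=\sqrt{2\zeta}\,g(\zeta)$ is standard Gaussian, and $D',L'$ are nonnegative diagonal matrices with $D'^2+L'^2=I$. The polynomial $\det(D'+L'Z)$ does not vanish at $Z=I$, so it is almost surely nonzero. The pairs $(D',L')$ form a compact set, so $s_{\min}(D'+L'Z)$ is uniformly bounded below in probability.
\end{proof}

\subsection{End of the proof}

Let $\Xi_n$ be the rescaled eigenvalue process of $A+P$, and let $\Xi_{n,t}$ be the zero process of $\det Y^n_{\lfloor t\sqrt N\rfloor}$. We claim that, for $f\in C_c(\C)$ and $\epsilon>0$,
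\begin{equation}\label{claim}
\lim_{t\to\infty}\limsup_{n\to\infty}\pro\big(|\Xi_n(f)-\Xi_{n,t}(f)|>\epsilon\big)=0 .
\end{equation}
This implies the theorem. Indeed, by Lemmas \ref{euler} and \ref{nondeg}, $\Xi_{n,t}$ converges in distribution to the zero process $\Xi^t$ of $\det Y_t$. Equip the point measures with the usual complete metric for the vague topology, and their laws with the associated Prokhorov metric, which is also complete. Then \eqref{claim} shows that the laws of $\Xi^t$ are Cauchy as $t\to\infty$, and that $\Xi_n$ converges to their limit.

To prove \eqref{claim}, take $K$ large and set $k:=\lfloor K\sqrt N\rfloor$ and $\zeta_*:=K^{3/2}$. Let $\cU$ be the open $K/50$-neighborhood of the segment $[0,\zeta_*]$. For large $K$ it contains the support of $f$.

Apply Proposition \ref{tail} with $\delta=rk/(3N)$, at $O(\sqrt K)$ centers on this segment. We choose them so that the discs of half the radius cover $\cU$. Apply it once more with center $\zeta_*$ and $\delta=\zeta_*/\sqrt N$. The intersection $\cO$ of all these events satisfies $\pro(\cO^c)\le CK^{-3/2}+o(1)$. Define
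$$F_j(\zeta):=\nu\,\omega^{-k}(X_{k+1}-\bX_k\Psi_{k,j})O_2^*,\qquad\text{so that }F_k=Y^n_k .$$
On $\cO$, the functions $F_j$ are analytic in $\cU$. By \eqref{factor}, the zeros of $\det F_\infty$ in $\cU$ are the points of $\Xi_n$. For $j=\lfloor t\sqrt N\rfloor$, the zeros of $\det F_j$ in $\cU$ are the points of $\Xi_{n,t}$; this follows by using \eqref{factor} a second time, with $k=j$.

By Lemma \ref{euler}, $\E\|\bX_k\|^2$ is bounded in $n$, locally uniformly in $\zeta$. Proposition \ref{tail}(2) therefore gives
\begin{equation}\label{close}
\limsup_{n\to\infty}\E\Big[\one_\cO\sup_\cU\|F_\infty-F_{\lfloor t\sqrt N\rfloor}\|^2\Big]\le C_Ke^{-c(t-K)},\qquad t\ge K .
\end{equation}
Taking $t=K$ shows that $\one_\cO F_\infty$ is tight among analytic functions on $\cU$.

Next we bound $\det F_\infty(\zeta_*)$ from below. Let $\Theta$ correspond to $\zeta=\zeta_*$, and put $\beta:=e^{\zeta_*K+rK^2/4}$. Since $\nu^{-2}=1/(\kappa\sqrt N)$, Lemmas \ref{euler} and \ref{nondeg} give, at $\zeta_*$,
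$$\limsup_{n\to\infty}\E\|\Theta^{-1}\bX_k\|^2\le\|\Theta^{-1}L\|^2+C\int_0^Ke^{2\zeta_*s+rs^2/2}ds\le C\Big(\zeta_*+\frac{\beta^2}{\zeta_*}\Big).$$
For $\delta=\zeta_*/\sqrt N$ we have $\nu^2/(n\delta)=1/\zeta_*$. So Proposition \ref{tail}(2), applied to the rows of $\Theta^{-1}\bX_k$, gives
$$\limsup_{n\to\infty}\E\big[\one_\cO\|\beta^{-1}\Theta^{-1}(F_\infty-F_k)(\zeta_*)\|^2\big]\le C(\beta^{-2}+\zeta_*^{-2}).$$
The right side tends to $0$ as $K\to\infty$. On the other hand, $\beta^{-1}\Theta^{-1}F_k(\zeta_*)$ converges in distribution to $\widehat Y_K$, and Lemma \ref{nondeg} applies because $K/\zeta_*\to0$.

Given $\epsilon'>0$, we can therefore fix $K$ such that the following holds for large $n$ with probability at least $1-\epsilon'$. The event $\cO$ occurs, and $F_\infty$ belongs to a fixed compact set of analytic functions on $\cU$ whose determinants do not vanish at $\zeta_*$. Since $\cU$ is connected, the sum of $f$ over the zeros of $\det F$ is continuous in $F$ at every point of this compact set. By compactness and \eqref{close}, the probability in \eqref{claim} is at most $2\epsilon'$ for large $t$ and then large $n$.\qed

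\section{Proofs of the technical results}\label{tec}

A \emph{frame} is a matrix with orthonormal columns. Let $F$ be a uniform frame with $m$ columns in a space of dimension $n'\ge n/2$, and let $S$ be Hermitian with $\|S\|_{\op}\le C$. Concentration on the sphere and a net argument give
\begin{equation}\label{conc}
\pro\Big(\Big\|F^*SF-\frac{\Tr S}{n'}\Big\|_{\op}>t\Big)\le2e^{Cm-cnt^2}.
\end{equation}
Moreover, let $v$ be a column of $F$ and let $R$ be a linear map into a Hilbert space. Comparison with a Gaussian vector gives
\begin{equation}\label{khin}
\|Rv\|_{L^\alpha}\le Cn^{-1/2}\|R\| .
\end{equation}

\subsection{Proof of Lemma \ref{noise}}

\emph{Conditional laws.} Let $v_j:=Vq_j$ and $\bv_j:=(v_1,\ldots,v_j)$. Let $\Pi_j$ be the orthogonal projection onto the range of $T\bv_j$, and let $\cL_j:=A\K_j\subset\K_{j+1}$. Let $\F_j$ be generated by $v_i$ and $Aq_i$ for $i\le j$. It determines $q_{j+1}$, the restriction of $V$ to $\K_j$, and $U\Pi_j$. By induction and invariance of the Haar measure, given $\F_j$, the matrices $U$ and $V$ are independent and uniform subject to these restrictions. In particular $\bv_J$ is a uniform frame. As $T$ has rank at least $n/M^2$, the matrix $T\bv_J$ has full rank almost surely.

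Now condition on $\F_{j-1}$, and drop the index $j-1$ from $\bv,\Pi,\cL$. Write the polar decomposition $(I-\Pi)Tv_j=y_j\gamma_j$, and let $w_j:=Uy_j$. Then $v_j$ and $w_j$ are independent uniform frames, orthogonal to $\bv$ and to $\cL$ respectively, and
\begin{equation}\label{struct}
H_j=\bq_j^*(U\Pi Tv_j+w_j\gamma_j),\qquad\gamma_j^2=v_j^*T(I-\Pi)Tv_j,\qquad h_j^2=\gamma_j^2-\gamma_jw_j^*\bq_j\bq_j^*w_j\gamma_j .
\end{equation}
Changing the signs of $v_j$ and $w_j$ and using \eqref{khin} proves (a).

After enlarging the filtration by auxiliary randomness, we may assume that $v_j$ and $w_j$ are the polar parts of $(I-\bv\bv^*)g_j$ and $(I-\Pi_\cL)g_j'$. Here $g_j,g_j'$ are independent $n\times r$ standard Gaussian matrices, independent of $\F_{j-1}$, and $\Pi_\cL$ is the projection onto $\cL$.

\emph{A good event.} Let $\cG_j\in\F_j$ be the event that
$$\|\bv_j^*T^2\bv_j-1\|_{\op},\qquad\|\bv_j^*T^4\bv_j-(1+\kappa)\|_{\op},\qquad\|\Pi_{\cL_j}q_1\|$$
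are all at most $n^{-1/30}$. These events decrease with $j$. We have $\E\|\Pi_{\cL_J}q_1\|^2=\sum_{j\le J}\E\|w_j^*q_1\|^2\le Cn^{-1/10}$. Together with \eqref{conc}, this gives $\pro(\cG_J)\to1$.

If $\cG_{j-1}$ fails, we replace $h_j$ by $a_j:=1-r(j-1)/(2N)$, and $H_j$ by $n^{-1/2}\Lambda_j\xi_j$ with a new Gaussian matrix $\xi_j$. Then (a)--(c) are obvious. From now on suppose that $\cG_{j-1}$ holds, and put $m_2:=\bv^*T^2\bv$ and $m_4:=\bv^*T^4\bv$.

\emph{Proof of (b).} The matrix $T(I-\Pi)T$ vanishes on $\bv$. Hence $\E\gamma_j^2=a_j^2I$, where
\begin{equation}\label{aj}
a_j^2:=\frac{\Tr T^2(I-\Pi)}{n-(j-1)r}=\frac{n-\Tr(m_2^{-1}m_4)}{n-(j-1)r}=1-(1+o(1))\frac{r(j-1)}N .
\end{equation}
By concentration, $\|\gamma_j^2-a_j^2\|_{L^\alpha}=O(n^{-1/2})$. Since $\K_j\ominus\cL$ has dimension $r$, \eqref{khin} gives $\|\bq_j^*w_j\|_{L^\alpha}=O(n^{-1/2})$. So $h_j^2-a_j^2$ has mean $O(1/n)$ and $L^\alpha$ norms $O(n^{-1/2})$. The moment bounds in (b) follow from
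$$h_j=a_j+\frac{h_j^2-a_j^2}{2a_j}+O(\|h_j^2-a_j^2\|^2).$$
Finally, we replace $h_j$ by $a_j$ when $\|h_j-I\|_{\op}>1/2$. This has probability smaller than any power of $1/n$, and it preserves the symmetry in (a). Let $\Omega$ be the event that $\cG_J$ holds and no replacement occurs.

\emph{Proof of (c).} Set
$$\widehat H_j:=\bq_j^*\big(U\Pi T(I-\bv\bv^*)g_j+(I-\Pi_\cL)g_j'\big).$$
The Gram matrices of $(I-\bv\bv^*)g_j/\sqrt n$ and $(I-\Pi_\cL)g_j'/\sqrt n$, their inverses, and $\gamma_j$ are all $I+o(1)$ in every $L^\alpha$. By \eqref{struct} and H\"older's inequality,
$$\|x(\sqrt nH_j-\widehat H_j)\|_{L^2}=o(1)\|x\| .$$

The columns of $\widehat H_j$ are i.i.d.\ centered Gaussian vectors, with some covariance $\mathcal C$. On $\K_j\ominus\cL$ this covariance is the identity. On $\cL$, in the orthonormal basis $UT\bv\, m_2^{-1/2}$, it equals
$$m_2^{-1/2}(m_4-m_2^2)m_2^{-1/2}=\kappa+o(1).$$
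Since $\|\Pi_\cL q_1\|=o(1)$ and $\K_j\ominus\cL$ has dimension $r$, the projection onto $\K_j\ominus\cL$ is $q_1q_1^*+o(1)$. Thus $\|\mathcal C-\Lambda_j^2\|_{\op}=o(1)$, and we may take $\xi_j:=\mathcal C^{-1/2}\widehat H_j$.\qed

\subsection{Proof of Proposition \ref{tail}}

\emph{Step one: a recursion.} For $j\ge k$, define block rows with $j+1$ blocks by $\sigma_k:=(0,\ldots,0,I)$, $u_k:=(x,0)$ and
\begin{equation}\label{ric}
\begin{aligned}
\sigma_{j+1}&:=\big(h_{j+1}(z-\sigma_jH_{j+1})^{-1}\sigma_j,\ I\big),\\
u_{j+1}&:=\big(u_j+u_jH_{j+1}(z-\sigma_jH_{j+1})^{-1}\sigma_j,\ 0\big).
\end{aligned}
\end{equation}
Work on $\Omega$, and suppose that these inverses exist. Induction with Schur's formula gives
$$\det(z-A_{(k,j+1]})=\det(z-A_{(k,j]})\det(z-\sigma_jH_{j+1})$$
and, for $j>k$,
$$\sigma_j=\big(0,\ h_jq_j^*(z-A_{(k,j]})^{-1},\ I\big),\qquad u_j=\big(x,\ xB_{k,j}(z-A_{(k,j]})^{-1},\ 0\big).$$
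A prime will denote block number $k+1$. Thus $u_j'=x\Psi_{k,j}$.

\emph{Step two: the inverses exist on all of $\cD$.} Let $\cH$ be the Hilbert space of matrix-valued series $f=\sum_lf_l\,(4(z-z_0)/\delta)^l$ with norm $\|f\|_\cH^2:=\sum_l(1+l)^2\|f_l\|^2$. It satisfies
$$\sup_\cD\|f\|\le C\|f\|_\cH,\qquad\|f\tilde f\|_\cH\le C\|f\|_\cH\|\tilde f\|_\cH .$$
Multiplication by $z-z_0$ has norm $\delta/2$ on $\cH$. So multiplication by $1/z$ has norm at most $1/(|z_0|-\delta/2)$. By Lemma \ref{noise}(b), $a_{j+1}\le1-rj/(3N)$. The assumption on $\delta$ then gives
\begin{equation}\label{contract}
\frac{a_{j+1}}{|z_0|-\delta/2}\le1-c\delta_j,\qquad\delta_j:=\delta+\frac{j-k}n .
\end{equation}

Let $\eta_j:=z^{-1}\sigma_jH_{j+1}$. In \eqref{ric}, replace $(z-\sigma_jH_{j+1})^{-1}$ by $z^{-1}\Phi_j$, where
$$\Phi_j:=\big(I-\eta_j\one_{\|\eta_j\|_\cH\le c}\big)^{-1}$$
and $c$ is so small that the Neumann series converges in $\cH$. The recursion is now always defined. Let $j_*$ be the first $j$ with $\|\sigma_j\|_\cH^2>\sqrt n$.

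Condition on $\F_j$, and suppose that $j<j_*$. Lemma \ref{noise}(a) shows that $\eta_j$ has $L^\alpha$ norms $O(n^{-1/4})$. So with probability $1-o(1)$ the truncation is never used before $j_*$. By symmetry, the term of $h_{j+1}\Phi_j$ that is linear in the truncated $\eta_j$ has mean zero. Hence
\begin{equation}\label{ej}
h_{j+1}\Phi_j=a_{j+1}(I+e_j),\qquad\|\E e_j\|_\cH\le Cn^{-1/2},\qquad\big\|\,\|e_j\|_\cH\big\|_{L^\alpha}\le Cn^{-1/4}.
\end{equation}

Call a random vector $\Delta$ an \emph{admissible increment} of a vector $y$ of a Hilbert space if
$$\|\E\Delta\|\le Cn^{-1/2}\|y\|\qquad\text{and}\qquad\|\Delta\|_{L^\alpha}\le Cn^{-1/4}\|y\|\quad\text{for every fixed }\alpha.$$
Expanding the norm, we then get
\begin{equation}\label{adm}
\E\|y+\Delta\|^\alpha\le(1+Cn^{-1/2})\|y\|^\alpha,\qquad\alpha\in\{2,8\}.
\end{equation}

By \eqref{ej}, $e_j\sigma_j$ is an admissible increment of $\sigma_j$. Also
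$$\|\sigma_{j+1}\|_\cH^2=r+\|z^{-1}a_{j+1}(\sigma_j+e_j\sigma_j)\|_\cH^2 .$$
If $K_0$ is large, the gain $c\delta_j$ in \eqref{contract} exceeds the loss $Cn^{-1/2}$ in \eqref{adm} by a fixed factor. Using $(r+y)^4\le(1+c'\delta_j)y^4+C\delta_j^{-3}$ with $c'$ small, we obtain
$$\E\big[\|\sigma_{j+1}\|_\cH^8\,\big|\,\F_j\big]\le\|\sigma_j\|_\cH^8+C\delta_j^{-3}\qquad\text{on }\{j<j_*\}.$$
Optional stopping gives
$$\pro(j_*\le J)\le\frac1{n^2}\Big(r^4+C\sum_{j\ge k}\delta_j^{-3}\Big)\le\frac C{n\delta^2}.$$
Let $\cO_1\subset\Omega$ be the event that $j_*>J$ and no truncation is used. On $\cO_1$, assertion (1) holds for all $j\le J$.

\emph{Step three: decay.} Fix $z\in\cD$, and again condition on $\F_j$ with $j<j_*$. We pad vectors with zero blocks when comparing them. We have
$$u_{j+1}-u_j=z^{-1}u_jH_{j+1}\Phi_j\sigma_j,\qquad\sigma_{j+1}'=z^{-1}a_{j+1}(I+e_j)\sigma_j' .$$
The first expression is an admissible increment of $u_j$, because $\E H_{j+1}=0$, $\|\Phi_j-I\|_{L^\alpha}=O(n^{-1/4})$ and $\|\sigma_j\|\le Cn^{1/4}$. Therefore
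\begin{equation}\label{tensor}
u_{j+1}\otimes\sigma'_{j+1}=z^{-1}a_{j+1}\big(u_j\otimes\sigma_j'+\Delta_j\big),
\end{equation}
where $\Delta_j$ is an admissible increment of $u_j\otimes\sigma_j'$. By \eqref{contract} and \eqref{adm},
\begin{equation}\label{decay}
\E\big[\one_{j<j_*}\|u_j\|^2\|\sigma_j'\|^2\big]\le C\exp\Big(-c\sum_{i=k}^{j-1}\delta_i\Big)\E\|x\|^2 .
\end{equation}

Next, write
\begin{equation}\label{incr}
u'_{j+1}-u_j'=z^{-1}u_jH_{j+1}\sigma_j'+z^{-1}u_jH_{j+1}(\Phi_j-I)\sigma_j' .
\end{equation}
The first term is a martingale difference, with conditional $L^2$ norm at most $Cn^{-1/2}\|u_j\|\|\sigma_j'\|$. The second has conditional $L^2$ norm at most $Cn^{-3/4}\|u_j\|\|\sigma_j'\|$. We sum the first terms by orthogonality and the second by the triangle inequality. With \eqref{decay}, this gives
\begin{equation}\label{uptoJ}
\E\big[\one_{\cO_1}\|u_J'-u_j'\|^2\big]\le C\Big(\frac1{n\delta}+\frac1{n^{3/2}\delta^2}\Big)e^{-c\delta(j-k)}\,\E\|x\|^2 .
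\end{equation}
Since $\sqrt n\,\delta\ge1$, this is the bound in (2), with $J$ in place of $\infty$.

We can now prove (3). Take $k=1$, let $x$ be a coordinate vector, and put $y_l:=u_l\otimes z^{l-1}\sigma_l'$. For $l\le\sqrt n$ we have $1-a_{l+1}=O(n^{-1/2})$. So \eqref{tensor} gives
$$\E\big[\one_{l<j_*}\|y_l-y_1\|^2\big]\le Cl/\sqrt n .$$
The first term of \eqref{incr} at time $l$ is $z^{-l}$ times a linear function of $y_l$. Replacing $y_l$ by $y_1$ turns it into $z^{-l}xH_{1,l+1}$. The errors are martingale differences, with total variance at most $Cj^2n^{-3/2}$. The sum of the second terms of \eqref{incr} has second moment at most $C(jn^{-3/4})^2$. This proves (3).

\emph{Step four: the blocks after $J$.} Let $S:=A_{(J,\infty]}$ and $B':=B_{J,\infty}$, and write $\sigma_J=(\sigma^\circ,I)$ and $u_J=(u^\circ,0)$. On $\cO_1$, Schur's formula gives
\begin{equation}\label{last}
\begin{aligned}
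\det(z-A_{(k,\infty]})&=\det(z-A_{(k,J]})\det(z-S)\det(I-\sigma^\circ\Psi_{J,\infty}),\\
x(\Psi_{k,\infty}-\Psi_{k,J})&=u^\circ\Psi_{J,\infty}(I-\sigma^\circ\Psi_{J,\infty})^{-1}\sigma_J' .
\end{aligned}
\end{equation}
We show that, outside a subset of $\cO_1$ of probability $o(1)$,
\begin{equation}\label{goal}
\|(z-S)^{-1}\|_{\op}\le n\qquad\text{and}\qquad\|\sigma^\circ\Psi_{J,\infty}(z)\|\le1/2\qquad\text{for all }z\in\cD.
\end{equation}

Given $\F_J$, the pair $(B',S)$ has the same law as $(B'O,SO)$, where $O$ is an independent Haar matrix on $\K_J^\perp$. So we fix $\F_J$, $B'$ and $S$, and use only the randomness of $O$. Since $\cL_J\subset\K_{J+1}$, we have $\|S\|^2\le\|(I-\Pi_J)T\|^2+rM^2$. The computation \eqref{aj} shows that, on $\cG_J$,
$$\|S\|^2/\dim\K_J^\perp\le1-(1+o(1))\,rJ/N .$$

Let $m:=\lceil n^{1/5}\rceil$ and fix a unit vector $e\in\K_J^\perp$. Let $f_1,\ldots,f_m$ be the Gram--Schmidt orthonormalization of $e,SOe,(SO)^2e,\ldots$, continued by any measurable rule if it degenerates. Each $f_{i+1}$ is a function of $Of_1,\ldots,Of_i$. Hence $F:=(Of_1,\ldots,Of_m)$ is a uniform frame. By \eqref{conc} with $t=n^{-1/5}$, we have $\|SF\|_{\op}\le1-rJ/(3N)$, outside an event of probability at most $2e^{-cn^{3/5}}$. On $\cD$ we have $|z|\ge1-rk/(3N)$, and $k=o(J)$. Therefore
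$$\|(SO/z)^le\|\le\exp(-cl\,n^{-1/10}),\qquad l\le m .$$

Apply this to the vectors of an orthonormal basis and to the columns of $q_{J+1}$. It gives $\|(SO/z)^m\|\le\sqrt n\,e^{-cn^{1/10}}$, and so
$$(z-SO)^{-1}=\sum_{l<m}z^{-l-1}(SO)^l+O\big(e^{-cn^{1/10}}\big).$$
The sum has norm $O(n^{3/5})$, which proves the first half of \eqref{goal}. If $e$ is a column of $q_{J+1}$, the sum maps $e$ to a vector of norm $O(n^{1/10})$ in the span of $f_1,\ldots,f_m$. Thus
$$\sup_{z\in\cD}\|\sigma^\circ B'O(z-SO)^{-1}e\|\le Cn^{1/10}\|\sigma^\circ B'F\|_\cH+o(1).$$
Finally, $\E\|\sigma^\circ B'F\|_\cH^2\le C\sqrt n\,m/n\le Cn^{-3/10}$. So the right side is $O_{\pro}(n^{-1/20})+o(1)$, and \eqref{goal} is proved.

Let $\cO$ be the subset of $\cO_1$ on which \eqref{goal} holds. By \eqref{last}, assertion (1) holds on $\cO$ for $j=\infty$, and
$$\|x(\Psi_{k,\infty}-\Psi_{k,J})\|\le Cn\|u_J\|\|\sigma_J'\| .$$
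In \eqref{decay} we have $\sum_{i=k}^{J-1}\delta_i\ge\delta(J-k)+cn^{4/5}$, which absorbs every power of $n$. Together with \eqref{uptoJ}, this proves (2).\qed

\end{document}
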